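\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\mumin}{\mu_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\title{Butler's Conjecture for general curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix the rank $n$ and the number of sections $k$. We prove that on a general curve of large genus Butler's conjecture holds for coherent systems of type $(n,d,k)$ in all degrees $d$, apart from a set whose cardinality is bounded in terms of $k$ alone. Outside this set, the general element of every irreducible component of $S_0(n,d,k)$ has stable underlying bundle and stable Lazarsfeld--Mukai bundle. We locate the possible exceptions, and an example shows that some must be allowed. In rank two with an odd number of sections, we prove the conjecture in every degree.
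\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. A generated coherent system of type $(n,d,k)$ on $C$ consists of a vector bundle $E$ of rank $n$ and degree $d$, and a $k$-dimensional subspace $V\subseteq H^0(E)$ which generates it. We always write $k=n+m$ and assume $n,m\geq 1$. The Lazarsfeld--Mukai bundle of $(E,V)$ is defined by the exact sequence
\begin{equation}\label{LM}
0\to M_{E,V}\to V\otimes\cO_C\to E\to 0 .
\end{equation}
Let $S_0(n,d,k)$ be the moduli space of generated systems which are $\alpha$-stable for small $\alpha>0$. Its expected dimension is the Brill--Noether number
$$\beta=\beta(n,d,k)=kd-nm(g-1)-(k^2-1).$$
Butler \cite{Bu} conjectured that, on a general curve, the dual span $(E,V)\mapsto(M_{E,V}^*,V^*)$ is a birational equivalence between $S_0(n,d,k)$ and $S_0(m,d,k)$. In particular, $M_{E,V}$ should be semistable at the general point of every component.

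For $n=1$, semistability was proved by Bhosle, Brambila-Paz and Newstead \cite{BBN}, and stability by Farkas and Larson \cite{FL}. Recently Feyzbakhsh, Novik and Ortega \cite{FNO} proved stability in every rank when $g\geq 8$ and $d/n>2g-2$. In that range $E$ is non-special and the moduli space is smooth and irreducible. For smaller slopes, the components of $S_0(n,d,k)$ are in general not known. Besides the case $m=1$, the results available there are mainly for rank two, in restricted ranges of degrees, with four sections \cite{BMNO,CHL} or five sections \cite{CH,BO}. For instance, Bajravani and Ortega \cite{BO} treat type $(2,d,5)$ for $2\delta_2\leq d\leq 3g/2$, where $\delta_2$ is the minimal degree of a net.

We treat all ranks, all numbers of sections and all components, once the genus is large. Call the numbers
\begin{equation}\label{critical}
\frac{\max\{ns,\,mt\}}{s+t}\cdot g,\qquad s,t\in\mathbb Z,\quad 0<s<m,\quad 0<t<n,
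\end{equation}
the \emph{critical values} of $(n,m)$ in genus $g$.

\begin{theorem}\label{introA} (Theorem \ref{main}, Proposition \ref{nonempty})
For every $k\geq2$ there are constants $c$ and $g_0$ with the following property. Let $k=n+m$ and $g\geq g_0$, and let $d$ have distance greater than $c$ from all the critical values. Then, on a general curve of genus $g$, both $E$ and $M_{E,V}$ are stable for the general element of every irreducible component of $S_0(n,d,k)$, and Butler's conjecture holds for type $(n,d,k)$.

Moreover, $S_0(n,d,k)$ is non-empty if $\beta\geq c$ and empty if $\beta\leq -c$.
\end{theorem}

Thus at most $(2c+1)(n-1)(m-1)$ degrees are left out, a number independent of $g$. The restriction on $d$ cannot be dropped, as we check in Section \ref{secexample}. Since stability of $M_{E,V}$ implies linear stability of $(E,V)$ in the sense of \cite{CHL}, the general systems in Theorem \ref{introA} are also linearly stable.

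In rank two we can remove all the critical values if $k$ is odd, and all but one if $k$ is even.

\begin{theorem}\label{introB} (Theorem \ref{ranktwo})
For every $k\geq 3$ there are constants $c$ and $g_0$ such that, on a general curve of genus $g\geq g_0$, Butler's conjecture holds for type $(2,d,k)$ for every $d$ if $k$ is odd, and for every $d$ with $|\beta(2,d,k)|>c$ if $k$ is even.
\end{theorem}

We do not compute $c$ and $g_0$. We also do not consider Butler's companion conjecture that a general system is generated.

As in \cite{BMNO,CH,BO,FNO}, the aim is to show that systems with unstable kernel depend on too few parameters. The difficulty is that these parameters range over higher rank Brill--Noether loci of unknown dimension. We control them in two stages. Hyperbolic surfaces of large systole give the number of sections of any bundle of bounded rank up to $o(g)$. Then, by letting the curve vary in moduli, we reduce the error in the dimension of the relevant spaces of maps to a constant (Theorem \ref{dimension}). For Theorem \ref{introB} the error must be zero, and this comes from a generic smoothness result for Quot schemes (Proposition \ref{quot}).

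Several ideas are borrowed. Lemma \ref{systole} is the argument of DeGeorge and Wallach \cite{DW}, applied to Narasimhan--Seshadri metrics. The use of the Kodaira--Spencer map follows Arbarello and Cornalba \cite{AC}. Producing subvarieties from the positive part of a restricted tangent bundle is a familiar technique in the study of non-free curves, see \cite{LRT}. Expanding sections along a curve with positive normal bundle goes back to \cite{Ha}. The degeneration in Proposition \ref{nonempty} is modelled on \cite{FL}.

\medskip
\noindent\textit{Notations:} We write $K$ and $T_C$ for the canonical and tangent bundles of $C$, and $\Gr(m,V)$ for the Grassmannian of $m$-dimensional subspaces of $V$. The extreme Harder--Narasimhan slopes of a coherent sheaf are $\mumax$ and $\mumin$, where torsion has slope $+\infty$. We abbreviate $M_{E,V}$ to $M$.

\section{Preliminaries}

\subsection{Butler's Conjecture}
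A system $(E,V)$ is $\alpha$-stable if every proper non-zero subsystem $(F,W)$ satisfies
$$\frac{\deg F+\alpha\dim W}{\rk F}<\frac{d+\alpha k}{n}.$$
For small $\alpha>0$, this holds if $E$ is stable, and it implies that $E$ is semistable. We use the formulation of \cite[Conjecture 2]{Bu} adopted in \cite{BMNO,BO}.

\begin{conjecture}[Butler]
Let $C$ be a general curve. The dual span of the general element of each component of $S_0(n,d,k)$ lies in $S_0(m,d,k)$, and the dual span is a birational equivalence between these two spaces.
\end{conjecture}

A sequence \eqref{LM} is the same as a morphism $f\colon C\to\Gr(m,V)$, and $f^*T_{\Gr}=M^*\otimes E$. The morphisms defining points of $S_0(n,d,k)$ form an open subset of $\Mor(C,\Gr(m,V))$, which is a $\mathrm{PGL}(V)$-bundle over $S_0(n,d,k)$. Hence each component of $S_0(n,d,k)$ corresponds to a component $Z$ of $\Mor(C,\Gr(m,V))$, and
$$\dim Z\geq\chi(M^*\otimes E)=\beta+k^2-1 .$$
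The dual span is induced by $\Gr(m,V)=\Gr(n,V^*)$. It identifies the open subsets of $S_0(n,d,k)$ and $S_0(m,d,k)$ on which both $E$ and $M$ are stable.

\begin{lemma}\label{reduction}
Suppose that the Lazarsfeld--Mukai bundle is stable at the general point of every component of $S_0(n,d,k)$ and of $S_0(m,d,k)$. Then so is the underlying bundle, and Butler's conjecture holds for type $(n,d,k)$.
\end{lemma}

\begin{proof}
If $M$ is generically stable on $Z$, then $Z$ also corresponds to a component of $S_0(m,d,k)$, whose Lazarsfeld--Mukai bundle is $E^*$. So $E$ is generically stable on $Z$. By symmetry, the two open subsets above are dense.
\end{proof}

\subsection{Butler Diagram}\label{diagram}
Let $(E,V)$ be a generated system and $S\subseteq M$ a subbundle of rank $s>0$. Let $W\subseteq V$ be the smallest subspace with $S\subseteq W\otimes\cO_C$. We put
$$Q=S^*,\qquad F=(W\otimes\cO_C)/S,\qquad P=(M/S)^*,\qquad t=\rk F,\qquad w=\dim W=s+t .$$
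Since $H^0(M)=0$, every non-zero subsheaf of $M$ has negative degree. Hence $t>0$ and $\deg F=\deg Q>0$. The pair $(Q,W^*)$ is a generated system with Lazarsfeld--Mukai bundle $F^*$. The inclusion $W\subseteq V$ induces a map $F\to E$ whose kernel is contained in $M/S$.

For $s<m$, the pair $(S,M)$ defines a morphism $f$ from $C$ to
$$X_W=\{(S_0,M_0)\in\Gr(s,W)\times\Gr(m,V):S_0\subset M_0\}.$$
This variety is a Grassmann bundle over $\Gr(s,W)$, so there is an exact sequence
\begin{equation}\label{flag}
0\to P\otimes E\to f^*T_{X_W}\to Q\otimes F\to0 .
\end{equation}
Below, $X$ always denotes a Grassmannian or one of the varieties $X_W$.

\subsection{Sections on a Very General Curve}
For a coherent sheaf $G$ on $C$, put
$$\chi_+(G)=\max\{\chi(G'):0\subseteq G'\subseteq G\}.$$
This is the sum of the Euler characteristics of the Harder--Narasimhan factors of slope greater than $g-1$. In families of bundles, $\mumax$, $-\mumin$ and $\chi_+$ are upper semicontinuous. Both $\mumax$ and $\mumin$ are additive on tensor products of bundles.

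\begin{lemma}\label{systole}
There are numbers $\epsilon_g\to0$ such that every coherent sheaf $G$ on a very general curve of genus $g$ satisfies
$$h^0(G)\leq\chi_+(G)+\epsilon_g\, g\,\rk G .$$
\end{lemma}

\begin{proof}
By the Harder--Narasimhan filtration and Serre duality, it suffices to bound $h^0(G)$ for semistable bundles with $\mu(G)\leq g-1$. For given rank and degree, the curves carrying a semistable bundle with at least a given number of sections form a closed subset of $\mathcal M_g$, by Langton's valuative criterion \cite{La} and semicontinuity. So it is enough to treat one curve in each genus.

There are closed hyperbolic surfaces of every genus $g\geq 2$ whose injectivity radius $R_g$ tends to infinity with $g$ (\cite[Theorem 1.1]{KS}, see also \cite{LP}). Let $C$ be such a surface. Using a Jordan--H\"older filtration, we may assume that $G$ is stable. By \cite{NS}, it has a projectively flat Hermitian metric whose curvature is a constant multiple of the area form. Its pull-back to the unit disc is then the trivial bundle with metric $|v|^2(1-|z|^2)^a$, where $a=\mu(G)/(g-1)\leq1$.

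Centre the disc at $x\in C$. The set $|z|<\tanh(R_g/2)$ embeds in $C$. The mean value inequality gives, for $\sigma\in H^0(G)$,
$$\|\sigma\|_{L^2}^2\geq|\sigma(x)|^2\int_{|z|<\tanh(R_g/2)}\frac{4\,dA}{1-|z|^2}=I_g\,|\sigma(x)|^2,\qquad I_g=8\pi\log\cosh(R_g/2),$$
where $dA$ is Euclidean area. Evaluation at $x$ has rank at most $\rk G$, so an orthonormal basis satisfies $\sum|\sigma_i(x)|^2\leq\rk G/I_g$. Integrating over $C$ gives $h^0(G)\leq4\pi(g-1)\rk G/I_g$.
\end{proof}

We work over a fine moduli space of curves with level structure, still denoted by $\mathcal M_g$. The relative schemes of morphisms to the varieties $X$ have countably many components in all. By generic flatness, and by generic smoothness applied to a stratification into smooth pieces, a very general curve $C$ has the following two properties as well.
\begin{enumerate}
\item[(G1)] Every component $B$ of the relative scheme of morphisms which meets $\Mor(C,X)$ dominates $\mathcal M_g$. Its fibre over $C$ has pure dimension $\dim B-(3g-3)$.
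\item[(G2)] Every $f\colon C\to X$ extends to every first order deformation of $C$. Equivalently, the map $H^1(T_C)\to H^1(f^*T_X)$ is zero.
\end{enumerate}
It also satisfies the Brill--Noether and Gieseker--Petri theorems \cite{ACGH}.

\begin{convention}\label{conv}
For fixed $(g,n,d,k)$, the conclusions of our theorems are constructible conditions on $C$. We may therefore assume from now on that $C$ is very general.

A statement involving $o(g)$, $O(1)$ or ``large $g$'' refers to an arbitrary sequence of very general curves with $g\to\infty$, each equipped with the data in the statement. Along the sequence, \emph{the ranks of the given sheaves and the dimensions of $V$ and $X$ are bounded}. Degrees are unrestricted, and $\varepsilon$ denotes a positive constant. In proving such a statement we may pass to subsequences.
\end{convention}

\begin{definition}
Given a sequence of sheaves $G$, pass to a subsequence on which the ranks of the Harder--Narasimhan factors are constant and their slopes divided by $g$ have limits in $[-\infty,+\infty]$. We let $G_+\subseteq G$ be the term of the filtration made up of the factors whose limit is greater than $1$.
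\end{definition}

Thus $\mumin(G_+)\geq(1+\varepsilon)g$ for some $\varepsilon$, unless $G_+=0$. The quotient $G/G_+$ is locally free with $\mumax(G/G_+)\leq g+o(g)$.

\begin{lemma}\label{rough}
(i) If $\mumax(G)\leq g+o(g)$, then $h^0(G)=o(g)$. If $\mumin(G)\geq g-o(g)$, then $h^1(G)=o(g)$.

\noindent(ii) Suppose that $\mumin(G)\geq(1+\varepsilon)g$, and that $G'\subseteq G$ satisfies $h^0(G')\geq\chi(G)-o(g)$. Then $G/G'$ is torsion of length $o(g)$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{systole}. In (ii), the same lemma gives $G''\subseteq G'$ with $\chi(G/G'')\leq o(g)$. Every quotient of $G$ of positive rank has $\chi\geq\varepsilon g$. So $G/G''$ is torsion, of length $o(g)$.
\end{proof}

\section{Maps from a general curve of large genus}

We first draw some consequences from (G2), with errors of size $o(g)$. They are then used to bound the dimension of $\Mor(C,X)$ with an error of size $O(1)$.

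\begin{lemma}\label{KSlemma}
Let $T$ be a bundle and $T_C\to T$ a non-zero map. If $H^1(T_C)\to H^1(T)$ has rank $o(g)$, then $\mumax(T)\geq g-o(g)$.
\end{lemma}

\begin{proof}
Put $x=g-1-\mumax(T)$ and assume $x>0$. The bundle $G=K\otimes T^*$ has $\mumin(G)=g-1+x$. Let $G_0$ be the kernel of $G\to K^2$. For every $G'\subseteq G_0$ the quotient $G/G'$ has positive rank, so $\chi(G/G')\geq x$. By Lemma \ref{systole},
$$h^0(G_0)\leq\chi(G)-x+o(g)\leq h^0(G)-x+o(g).$$
Hence $H^0(G)\to H^0(K^2)$ has rank at least $x-o(g)$. This map is Serre dual to the given one, so $x=o(g)$.
\end{proof}

\begin{proposition}\label{weakBN}
Every generated system $(E,V)$ satisfies
$$\mumax(E)+\mumin(M^*)\geq g-o(g).$$
\end{proposition}

\begin{proof}
Let $S$ be the first term of the Harder--Narasimhan filtration of $M$. It defines a non-constant map to $\Gr(s,V)$, whose tangent bundle pulls back to $T=Q\otimes((V\otimes\cO_C)/S)$. This is an extension of $Q\otimes E$ by $Q\otimes(M/S)$, and the latter bundle has no positive slopes. Therefore
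\begin{equation}\label{upper}
\mumax(T)\leq\mu(Q)+\mumax(E)=\mumin(M^*)+\mumax(E).
\end{equation}
Now apply (G2) and Lemma \ref{KSlemma}.
\end{proof}

\begin{corollary}\label{bounded}
If $\mumin(G)\geq(1+\varepsilon)g$, then $h^1(G)=O(1)$.
\end{corollary}

\begin{proof}
We may assume that $G$ is locally free of rank $r$. Fix $k>r$ with $r/(k-r)<\varepsilon/2$. Suppose that $K\otimes G^*$ has $k$ independent sections, and let $E$ be the subsheaf they generate. Then $\mumax(E)\leq(1-\varepsilon)g$ and $\mumin(M^*)\leq rg/(k-r)<\varepsilon g/2$. For large $g$ this contradicts Proposition \ref{weakBN}.
\end{proof}

\begin{theorem}\label{dimension}
Let $f\colon C\to X$ be non-constant, put $T=f^*T_X$, and assume that $\mumin(T)\geq g-o(g)$. Then
$$\mumax(T)\geq g-O(1)\qquad\text{and}\qquad\dim_f\Mor(C,X)\leq\chi_+(T)+O(1).$$
\end{theorem}

\begin{proof}
Put $r=\dim X$. By (G1), there is a component $B$ of the relative scheme of morphisms which contains $(C,f)$, dominates $\mathcal M_g$, and satisfies
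$$\dim B=3g-3+\dim_f\Mor(C,X)\geq3g-3+\chi(T).$$
By semicontinuity we may replace $(C,f)$ by a very general point of $B$. It then suffices to find a non-zero subbundle $T_1\subseteq T$ with
\begin{equation}\label{goal}
\dim B\leq3g-3+\chi(T_1)+O(1).
\end{equation}
Indeed, this gives the second assertion. It also gives $\chi(T_1)\geq-O(1)$, which implies the first.

\smallskip
\noindent\textit{Step 1: The subbundle $T_1$.}
Give $B$ its reduced structure and shrink it so that it is smooth over $\mathcal M_g$. Let $N=T/T_C$ be the normal sheaf. The tangent space $U$ of $B$ at $(C,f)$ is a subspace of $H^0(N)$ of dimension at least $\chi(N)$. The connecting map sends it onto $H^1(T_C)$.

Put $R=N/N_+$ and $T_1=\ker(T\to R)$, so that $T_1/T_C=N_+$. As $R$ is a quotient of $T$, all its slopes are $g+o(g)$. Hence $h^0(R)$ and $\chi(R)$ are $o(g)$. Let $\ell=o(g)$ be the dimension of the image of $U$ in $H^0(R)$. By Corollary \ref{bounded},
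$$\dim B\leq h^0(N_+)+\ell=3g-3+\chi(T_1)+O(1)+\ell .$$
It remains to prove that $\ell=O(1)$, and we may assume $\ell>0$.

Let $\mathcal C\to B$ be the universal curve and $\Phi\colon\mathcal C\to X$ the universal map. After shrinking $B$, the relative Harder--Narasimhan filtration extends $R$ to a locally free quotient $\mathcal R$ of $\Phi^*T_X$.

\smallskip
\noindent\textit{Step 2: Fixing $\ell$ points.}
Let $B_\ell$ be the $\ell$-fold fibre product of $\mathcal C$ over $B$. Near a very general point $(C,f,x_1,\dots,x_\ell)$, the evaluation map $B_\ell\to X^\ell$ has constant rank. So this point has an analytic neighbourhood $\Lambda\times\Gamma$, with $\Lambda$ connected, in which the fibres of the evaluation map are the slices $\Lambda\times\{z\}$. Let $\Lambda\times\{z_0\}$ be the slice through our point. Its tangent space is identified with
$$U'=\{u\in U:u(x_1)=\dots=u(x_\ell)=0\},$$
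which has codimension at most $r\ell=o(g)$ in $U$. Since the $x_i$ are general, $U'$ maps to zero in $H^0(R)$. After shrinking, the same is true at every point of $\Lambda\times\Gamma$.

Let $N'\subseteq N_+$ be the subsheaf generated by $U'$, and let $T'\subseteq T_1$ be its preimage. We have $h^0(N')\geq\chi(N)-o(g)=\chi(N_+)-o(g)$. By Lemma \ref{rough}(ii), the sheaf $N_+/N'=T_1/T'$ is torsion of length $o(g)$. We claim that
\begin{equation}\label{positive}
\mumin(T')\geq g-o(g).
\end{equation}
The image of $U'$ in $H^1(T_C)$ has codimension $o(g)$, and it maps to zero in $H^1(T')$. Let $T''$ be the last Harder--Narasimhan quotient of $T'$. If $T_C\to T''$ is non-zero, Lemma \ref{KSlemma} applied to $T''$ gives \eqref{positive}. Otherwise $T''$ is a quotient of $N'$, and $\mu(T'')\geq\mumin(N_+)-o(g)$. The claim follows.

\smallskip
\noindent\textit{Step 3: Normal vector fields.}
Pull $\mathcal C$ back to $\Lambda\times\Gamma$, and let $\mathcal C_\Lambda$ be the part over $\Lambda\times\{z_0\}$. By Step 2, the map $T_{\mathcal C}\to\mathcal R$ induced by $d\Phi$ vanishes on $T_{\mathcal C/\Gamma}$. It therefore defines a linear map $T_{z_0}\Gamma\to H^0(\mathcal C_\Lambda,\mathcal R)$. Let $H$ be its image. The restriction of $H$ to $C$ is the image of $U$ in $H^0(R)$, so $\ell\leq\dim H$.

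The rank of $d\Phi$ on $T_{\mathcal C/\Gamma}$ is everywhere at most $\rk T_1$. Along $C$ its image is $T'$, so equality holds at a general point $x\in C$. Near $x$, the map $\mathcal C\to X\times\Gamma$ thus has constant rank. It is a submersion onto a smooth family of germs of submanifolds $Y_z\subseteq X$, $z\in\Gamma$, and the tangent space of $Y_{z_0}$ at $f(x)$ is $T'_x$. Near $x$ in $\mathcal C_\Lambda$, the bundle $\mathcal R$ is the pull-back of the normal bundle of $Y_{z_0}$. The elements of $H$ are the pull-backs of the normal vector fields defined by the family $(Y_z)$.

\smallskip
\noindent\textit{Step 4: A bound for $\dim H$.}
Put $\mathcal K_0=H\otimes\cO_C$. For $j\geq1$, let $\mathcal K_j\subseteq \mathcal K_0$ be the kernel of the map sending a section to its jets of order $j-1$ on $\mathcal C_\Lambda$ at the points of $C$. Since $\mathcal C_\Lambda$ is connected, $\mathcal K_j=0$ for large $j$. Taking leading terms gives an inclusion
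$$\mathcal K_j/\mathcal K_{j+1}\subseteq\operatorname{Sym}^j(\Omega_{\mathcal C_\Lambda}|_C)\otimes R.$$
The surjection $T_{\mathcal C_\Lambda}|_C\to T'$ makes $\operatorname{Sym}^j(T'^*)\otimes R$ a subbundle of the right-hand side. By Step 3, this subbundle contains $\mathcal K_j/\mathcal K_{j+1}$ at a general point of $C$, hence everywhere. With $h_j=\rk(\mathcal K_j/\mathcal K_{j+1})$, we obtain
$$0=\deg\mathcal K_0\leq\sum_jh_j\bigl(\mumax(R)-j\,\mumin(T')\bigr).$$
By \eqref{positive}, for large $g$ we have $0<\mumax(R)\leq\frac32\mumin(T')$. Hence $\sum_j(3-2j)h_j\geq0$, and so $\sum_{j\geq2}h_j\leq3h_0+h_1$. Since $h_0\leq r$ and $h_1\leq r^2$,
$$\ell\leq\dim H=\sum_j h_j\leq4r+2r^2 .$$
This proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{strongBN}
Every generated system $(E,V)$ satisfies
$$\mumax(E)+\mumin(M^*)\geq g-O(1).$$
\end{corollary}

\begin{proof}
Take $S$ as in the proof of Proposition \ref{weakBN}. Since $Q$ is semistable, that proposition applied to $(Q,W^*)$ gives $\mumin(Q\otimes F)\geq g-o(g)$. Theorem \ref{dimension}, applied to $C\to\Gr(s,W)$, now gives $\mumax(Q\otimes F)\geq g-O(1)$. As $F\subseteq(V\otimes\cO_C)/S$, the result follows from \eqref{upper}.
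\end{proof}

\section{Butler's Conjecture away from the critical values}

\subsection{Components with non-stable Lazarsfeld--Mukai bundle}\label{setup}
Let $Z$ be the component of $\Mor(C,\Gr(m,V))$ corresponding to a component of $S_0(n,d,k)$, and suppose that $M$ is not stable at its general point. Each general member then has a stable subbundle $S\subsetneq M$ with $\mu(S)=\mumax(M)$. We use the notation of \S\ref{diagram}.

The triples $(W,S,M)$ form a constructible family, and for some pair $(s,w)$ this family dominates $Z$. One of its fibres over $\Gr(w,V)$ has dimension at least $\dim Z-w(k-w)$. We can thus choose $(E,V)\in S_0(n,d,k)$ and $S$ so that the associated map $f\colon C\to X_W$ satisfies
\begin{equation}\label{lower}
\dim_f\Mor(C,X_W)\geq\chi(Q\otimes E)+\chi(P\otimes E)-w(k-w).
\end{equation}
Put $\mu=d/n$ and $\lambda=\mu(Q)=\mumin(M^*)$. By the choice of $S$, we have $\lambda\leq d/m$ and $\mumin(P)\geq\lambda$.

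Every non-zero subsheaf of $M/S$ has negative degree. This applies to the kernel of $F\to E$. As $E$ is semistable of positive slope, it follows that
\begin{equation}\label{degF}
s\lambda=\deg F\leq t\mu,\quad\text{with equality only if $F\to E$ is injective.}
\end{equation}

\begin{proposition}\label{key}
In this situation, for large $g$ we have $t<n$, $mt\leq ns$, and
$$\mu=\frac{s}{s+t}\,g+O(1),\qquad\lambda=\frac{t}{s+t}\,g+O(1).$$
In particular, $d$ is at bounded distance from a critical value.
\end{proposition}

\begin{proof}
Corollary \ref{strongBN}, applied to $(E,V)$ and to $(Q,W^*)$, gives
\begin{equation}\label{two}
\mu+\lambda\geq g-O(1),\qquad\lambda+\mumin(F)\geq g-O(1).
\end{equation}
By \eqref{flag}, the bundle $T=f^*T_{X_W}$ has $\mumin(T)\geq g-O(1)$. Hence $\chi_+(T)=\chi(T)+O(1)$, and Theorem \ref{dimension} yields
$$\dim_f\Mor(C,X_W)\leq\chi(Q\otimes F)+\chi(P\otimes E)+O(1).$$
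Comparing this with \eqref{lower} and using Riemann--Roch, we find
\begin{equation}\label{Delta}
\Delta:=\frac{\chi(Q\otimes E)-\chi(Q\otimes F)}{s}=\deg P+(t-n)(g-1-\lambda)\leq O(1).
\end{equation}

Suppose that $t\geq n$, and put $p=\rk P=m-s>0$. We have $t-n\leq p$ because $w\leq k$, and $\deg P\geq p\lambda$. Therefore
$$\Delta\geq(p-t+n)\lambda+(t-n)(g-1)\geq\min\{\lambda,g-1\}.$$
The line bundle $\det Q$ is generated and non-trivial, so its degree is at least the gonality of $C$. Thus $\lambda\geq g/(2k)$, which contradicts \eqref{Delta}.

Hence $t<n$. Since $\deg P=n\mu-s\lambda$, we can write
$$\Delta=(t\mu-s\lambda)+(n-t)(\mu+\lambda-g+1).$$
Both summands are bounded below, by \eqref{degF} and \eqref{two}. By \eqref{Delta} both are bounded, which gives the formulas for $\mu$ and $\lambda$. Finally, $m\lambda\leq n\mu$ implies $mt\leq ns$ for large $g$, so $nsg/(s+t)$ is one of the values \eqref{critical}.
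\end{proof}

\begin{theorem}\label{main}
For each $k$ there are $c$ and $g_0$ such that the following holds on a general curve of genus $g\geq g_0$. If $d$ has distance greater than $c$ from the critical values of $(n,m)$, then $E$ and $M$ are stable at the general point of every component of $S_0(n,d,k)$, and Butler's conjecture holds for type $(n,d,k)$.
\end{theorem}

\begin{proof}
The pairs $(n,m)$ and $(m,n)$ have the same critical values. By Lemma \ref{reduction}, it suffices to prove the assertion about $M$. Suppose that no constants work. Then there is a sequence of components as in \S\ref{setup}, along which both $g$ and the distance from $d$ to the critical values tend to infinity. This contradicts Proposition \ref{key}.
\end{proof}

\subsection{Non-Emptiness}

\begin{proposition}\label{nonempty}
For each $k$ there are $c$ and $g_0$ such that, on a general curve of genus $g\geq g_0$, the space $S_0(n,d,k)$ is empty if $\beta\leq-c$ and non-empty if $\beta\geq c$.
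\end{proposition}

\begin{proof}
If $S_0(n,d,k)\neq\emptyset$, then Corollary \ref{strongBN} gives $d/n+d/m\geq g-O(1)$, that is, $\beta\geq-O(1)$.

For the second assertion, write $g=g_1+kq$ with $2\leq g_1\leq k+1$, and put $d_1=d-nmq$. The number $\beta$ is the same for $(g_1,d_1)$ as for $(g,d)$. So if $c$ is large in terms of $k$, then $d_1/n>2g_1+k$. On a curve $C_1$ of genus $g_1$, choose a stable bundle $E_1$ of rank $n$ and degree $d_1$, and a general $k$-dimensional subspace $V\subseteq H^0(E_1)$. It generates $E_1$ and defines $f_1\colon C_1\to X=\Gr(m,V)$. As $f_1^*T_X$ is a quotient of $V^*\otimes E_1$, we have $H^1(f_1^*T_X(-D))=0$ whenever $\deg D\leq k+1$. Hence evaluation $\Mor(C_1,X)\to X^{k+1}$ at $k+1$ distinct points is smooth at $f_1$.

On $\mathbb P^1$, taking jets of order $n-1$ of the sections of $\cO(k-1)$ gives an exact sequence
$$0\to\cO(-n)^{m}\to\cO^{k}\to\cO(m)^{n}\to0 .$$
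On this rational curve $T_X$ pulls back to $\cO(k)^{nm}$. So its small deformations, which have the same splitting types, pass through all tuples in a dense open subset $\Omega\subseteq X^{k+1}$.

After a small deformation of $f_1$, a general $(k+1)$-tuple of points of $C_1$ maps into $\Omega$. Attach $q$ of these rational curves to $C_1$ along disjoint general tuples. We obtain a map $f_0$ of degree $d$ from a nodal curve of genus $g$. Since $H^1(\mathbb P^1,\cO(-1))=0$ and $H^1(f_1^*T_X)=0$, we have $H^1(f_0^*T_X)=0$. Thus $f_0$ deforms to a map from a general smooth curve, and $V\to H^0(E)$ remains injective.

On the nodal curve, the quotient bundle is stable on $C_1$ and semistable on the other components. So a proper subbundle of constant rank of its pull-back to the normalization has smaller total slope. By \cite[Proposition 2.3]{CLV}, this implies that $E$ is stable on the general fibre of the smoothing.
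\end{proof}

\section{An Example}\label{secexample}

The only purpose of this section is to show that exceptions must be allowed in Theorems \ref{introA} and \ref{introB}. Let $g$ be a large multiple of $3$ and put $\delta=2g/3+2$. We construct a component of $S_0(4,2\delta+1,6)$ on which $M$ is generically unstable. Here $4g/3$ is a critical value.

Let $(L,W)$ be a net of degree $\delta$. Its Brill--Noether number is zero, so it is base point free. Let $(L',W')$ be a general deformation of the net $(L(x),W)$, where $x\in C$. It is also base point free, since nets of degree $\delta+1$ depend on three parameters and those with a base point on one. Put $G=M_{L,W}^*$ and $G'=M_{L',W'}^*$. By the Gieseker--Petri theorem and semicontinuity, the multiplication maps on $W\otimes H^0(K\otimes L^*)$ and on $W'\otimes H^0(K\otimes L^*)$ are injective. Equivalently, $H^1(G\otimes L)=H^1(G'\otimes L)=0$. By Riemann--Roch,
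$$\chi(G\otimes L)=8,\qquad\chi(G'\otimes L)=9,\qquad\chi(G\otimes L')=10 .$$

Quotient line bundles of $G$ and $G'$ are generated and non-trivial, so they have degree at least $g/2$. Hence their line subbundles have degree at most $g/6+3$. In particular $G$ is stable. Moreover $h^0(G)=3$, because a fourth section would give $\delta\geq g-o(g)$ by Proposition \ref{weakBN}. As $10>3\cdot3$, some map $L'^*\to G$ does not extend to $W'^*\otimes\cO_C$. Pushing out $0\to L'^*\to W'^*\otimes\cO_C\to G'\to0$ along this map gives a non-split extension
$$0\to G\to E\to G'\to0,$$
generated by the six-dimensional space $V=W^*\oplus W'^*$.

The bundle $E$ has slope $\delta/2+1/4$, and it is stable. Indeed, consider a proper subbundle. If its intersection with $G$ or its image in $G'$ has rank one, then its slope is less than $\delta/2$ for large $g$. Otherwise it equals $G$, or it maps isomorphically onto a proper subsheaf of $G'$ of rank two. In both cases its slope is at most $\delta/2$.

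We have $H^1(E\otimes L)=0$. So every nearby system $(E_1,V)$ satisfies $h^0(E_1\otimes L)=17<\dim(V\otimes W)$, and there is a non-zero map $L^*\to M_{E_1,V}$. Since $\mu(M_{E_1,V})=-\delta-\frac12$, the bundle $M_{E_1,V}$ is unstable. In particular, the dual span is not a birational equivalence between $S_0(2,2\delta+1,6)$ and $S_0(4,2\delta+1,6)$.

\section{Butler's Conjecture in rank two}

Near a critical value, the dimension count must be exact. When $n=2$ or $m=2$, the Gieseker--Petri theorem controls the term $Q\otimes F$ in \eqref{flag}. The next result controls the term $P\otimes E$.

\subsection{Generic smoothness of Quot schemes}

\begin{proposition}\label{quot}
Let $G$ be a bundle on $C$, and let $Z$ be a component of a Quot scheme of $G$. Suppose that its general member is an exact sequence of non-zero bundles $0\to A\to G\to E\to0$ with
$$\mumin(A^*\otimes E)\geq(1+\varepsilon)g,\qquad\mumin(A^*\otimes G)\geq\varepsilon g .$$
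Then, for large $g$, the general member has $H^1(A^*\otimes E)=0$. Hence $Z$ is generically smooth of dimension $\chi(A^*\otimes E)$.
\end{proposition}

\begin{proof}
Put $T=A^*\otimes E$, and suppose that $H^1(T)\neq0$ on all of $Z$. Replace $Z$ by a smooth open subset of $Z_{\mathrm{red}}$ over which there is an algebraic family of non-zero sections
$$\theta_b\in H^0(K\otimes E_b^*\otimes A_b)\subseteq H^0(K\otimes\End G),\qquad b\in Z .$$
Let $\mathcal X\to C$ be the Grassmann bundle of subspaces of $G$ of dimension $\rk A$, and let $\widetilde{\mathcal X}$ be the total space of $K\otimes\Omega_{\mathcal X/C}$. Each $b$ defines a section $\sigma_b$ of $\mathcal X$, and $\theta_b$ lifts it to a section $\widetilde\sigma_b$ of $\widetilde{\mathcal X}$. Take $b$ general. The normal bundle of $\widetilde\sigma_b$ is an extension
$$0\to K\otimes T^*\to\widetilde T\to T\to0 .$$
The tangent space $U=T_bZ$ has dimension at least $\chi(T)$. It injects into $H^0(T)$, and this injection factors through $H^0(\widetilde T)$.

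\smallskip
\noindent\textit{Step 1: On a large subfamily, $\theta_b(x)$ depends only on $\sigma_b(x)$.}
We have $h^0(\widetilde T/\widetilde T_+)=o(g)$. As in Step 2 of Theorem \ref{dimension}, fix the values of $\widetilde\sigma_b$ at that many general points of $C$. This gives a germ of submanifold $\Lambda\subseteq Z$ through $b$, of codimension $o(g)$, whose tangent space at each point lies in the corresponding $H^0(\widetilde T_+)$. By Lemma \ref{rough}(i), $\chi(\widetilde T_+)\geq\chi(T)-o(g)$.

A non-zero subsheaf of $K\otimes T^*$ has $\chi\leq-\varepsilon g$, and a subsheaf of $T$ has $\chi\leq\chi(T)$. Hence $\widetilde T_+\to T$ is injective. It follows that $\widetilde\sigma\colon C\times\Lambda\to\widetilde{\mathcal X}$ has rank at most $\dim\mathcal X$ everywhere.

By Lemma \ref{rough}(ii), $T_b\Lambda$ generates a subsheaf $T'\subseteq T$ of finite colength $o(g)$. Let $D$ be the divisor of $\det T'\to\det T$. For $x\notin D$, the map $\sigma\colon C\times\Lambda\to\mathcal X$ is a submersion at $(x,b)$. Near this point $d\sigma$ and $d\widetilde\sigma$ have the same kernel. Thus $\theta=\Theta\circ\sigma$ for a unique holomorphic germ $\Theta$ of a section of $K\otimes\Omega_{\mathcal X/C}$ at $\sigma_b(x)$.

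\smallskip
\noindent\textit{Step 2: The Taylor coefficients of $\Theta$.}
Let $\iota\colon A_x\to G_x$ be the inclusion. For small $\varphi\in\Hom(A_x,G_x)$, put
$$\Psi_x(\iota+\varphi)=\Theta\bigl((\iota+\varphi)(A_x)\bigr)\in K_x\otimes\End G_x .$$
The terms of degree $j$ in $\varphi$ form a holomorphic section $\Psi^{(j)}$ of $\operatorname{Sym}^j(A\otimes G^*)\otimes K\otimes\End G$ over $C\setminus D$. We claim that its poles are bounded by $2jD$.

Let $x_0\in D$. Choose a submanifold $\Lambda_0\subseteq\Lambda$ through $b$, of dimension $\rk T$, whose tangent space generates $T'$ at $x_0$. Let $y$ be fibre coordinates on $\mathcal X$ near $\sigma_b(x_0)$, and let $J$ be the Jacobian determinant of $y\circ\sigma$ with respect to coordinates on $\Lambda_0$. Near $x_0$, the restriction of $J$ to $C\times\{b\}$ is an equation of $D$. The function $\theta$ is holomorphic near $(x_0,b)$. By the chain rule and induction, a derivative of $\Theta$ of order $j\geq1$ in $y$ pulls back to $C\times\Lambda_0$ as $h/J^{2j-1}$, with $h$ holomorphic near $(x_0,b)$. Since $y$ is holomorphic in $(x,\varphi)$ near $(x_0,0)$, the claim follows.

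\smallskip
\noindent\textit{Step 3: Vanishing.}
Fix a member of the sequence with $g$ so large that $2\deg D<\varepsilon g$. The maximal slope of
$$\operatorname{Sym}^j(A\otimes G^*)\otimes K\otimes\End G\otimes\cO_C(2jD)$$
tends to $-\infty$ with $j$. So $\Psi^{(j)}=0$ for large $j$, and $\Psi_x$ is a polynomial on $\Hom(A_x,G_x)$. Near $\iota$ its value depends only on the image of the homomorphism. Hence it is invariant under scaling, and therefore constant.

The constant value is an element of $K_x\otimes\End G_x$ which kills every subspace of $G_x$ close to $A_x$. These subspaces span $G_x$, so this element is zero. Thus $\theta_b=0$, a contradiction.
\end{proof}

\begin{corollary}
Fix $k$ and $\varepsilon>0$. On a general curve of large genus, if $d$ is as in Theorem \ref{main} and $\beta\geq\varepsilon g$, then every component of $S_0(n,d,k)$ is generically smooth of dimension $\beta$.
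\end{corollary}

\begin{proof}
At the general point, $M^*\otimes E$ is semistable of slope $g-1+(\beta+k^2-1)/nm$, and $M^*$ is stable of slope at least $(g-1)/k$. Apply Proposition \ref{quot} to $G=V\otimes\cO_C$, with a smaller $\varepsilon$.
\end{proof}

\subsection{Removing the critical values}

\begin{theorem}\label{ranktwo}
For each $k\geq3$ there are $c$ and $g_0$ such that the following holds on a general curve of genus $g\geq g_0$. If $k$ is odd, or if $|\beta(2,d,k)|>c$, then $E$ and $M$ are stable at the general point of every component of $S_0(2,d,k)$ and of $S_0(k-2,d,k)$. In particular, Butler's conjecture holds for type $(2,d,k)$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{reduction}, there is a sequence of components as in \S\ref{setup}, with $n=2$ or $m=2$, such that $k$ is odd or $|\beta|\to\infty$. We keep the notation of \S\ref{setup}. By Proposition \ref{key}, either $n=2$ and $t=1$, or $m=2$ and $s=1$. The equality $mt=ns$ would force $k$ to be even and $d=nmg/k+O(1)$, that is, $\beta=O(1)$. Hence
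\begin{equation}\label{strict}
mt<ns,\qquad\text{or equivalently}\qquad w/t>k/n .
\end{equation}
We claim that, for some $\varepsilon>0$,
\begin{equation}\label{gap}
\mu+\mumin(P)\geq(1+\varepsilon)g .
\end{equation}

\textsf{Case (i): $m=2$ and $s=1$.} Here $n\geq2t+1$, and $P$ is a line bundle of degree $n\mu-\lambda$. By Proposition \ref{key},
$$\mu+\deg P=\frac{n-t+1}{t+1}\,g+O(1)\geq\frac{t+2}{t+1}\,g-O(1).$$

\textsf{Case (ii): $n=2$ and $t=1$.} Here $k-w<w$. The line bundle $F$ injects into $E$ and has degree $\mu+O(1)$. Since $E$ is semistable, the torsion of $E/F$ has bounded length. Consider the exact sequence
$$0\to M/S\to(V/W)\otimes\cO_C\to E/F\to0 .$$
The dual of the saturation of $M/S$ is a generated subsheaf $P_0\subseteq P$ of bounded colength and of rank $k-w-1$. Let $P_1$ be its last Harder--Narasimhan quotient, of rank $p_1$. Then $P_1$ is generated, and $\mu(P_1)\geq\lambda-O(1)>0$. So $P_1$ is generated by $p_1+1$ independent sections, with kernel $\det P_1^*$. Proposition \ref{weakBN} gives $(p_1+1)\mu(P_1)\geq g-o(g)$. Therefore
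$$\mu+\mumin(P)\geq\mu+\mu(P_1)\geq\Bigl(1-\frac1w+\frac1{k-w}\Bigr)g-o(g).$$
This proves \eqref{gap} in both cases.

\smallskip
The fibre of $\Mor(C,X_W)\to\Mor(C,\Gr(s,W))$ through $f$ is open in a Quot scheme of $G=(V\otimes\cO_C)/S$. As $G$ is generated, $\mumin(P\otimes G)\geq\lambda\geq g/(2k)$. This inequality and \eqref{gap} persist at the general point of every component of the fibre through $f$. By Proposition \ref{quot}, the fibre has dimension $\chi(P\otimes E)$ at $f$.

The Grassmannian $\Gr(s,W)$ is a projective space, and the map to it is non-degenerate. By the Gieseker--Petri theorem, $\Mor(C,\Gr(s,W))$ has dimension $\chi(Q\otimes F)$ at this map. By the Brill--Noether theorem, $\chi(Q\otimes F)\geq w^2-1$. Together with \eqref{lower}, these dimensions give
\begin{equation}\label{exact}
\chi(Q\otimes E)-\chi(Q\otimes F)\leq w(k-w).
\end{equation}

Next, $\mu(F)<\mu$. Otherwise, by \eqref{degF} and \eqref{strict}, the pair $(F,W)$ would be a subsystem of $(E,V)$ violating $\alpha$-stability for every $\alpha>0$. Hence $\chi(Q\otimes E)>\frac nt\,\chi(Q\otimes F)$, and \eqref{exact} implies
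$$\frac{n-t}{t}\,(w^2-1)<w(k-w).$$
In Case (i) this reads $(n-t)(t+2)<(t+1)(n-t+1)$, that is, $n<2t+1$. In Case (ii) it reads $w^2-1<w(k-w)$, although $k-w\leq w-1$. Both are contradictions.
\end{proof}

\end{document}
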